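\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Deterministic ion-trap quantum gates in the presence of cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows how to perform two-qubit and many-qubit gates within one step while the vibrational modes that carry the gate are being laser cooled. In the Lamb-Dicke and rotating wave approximation, success rate and fidelity both equal one at finite gate operation times and for any strength of the cooling. The idea is to move the ions only at right angles to the cooling beam, while a weak coupling between two modes passes thermal excitation on to the cooled direction. With a coolant ion, the gate is also exact for every initial state of the motion. We prove that no shaping of the weak pulses in the quantum Zeno scheme with one cooled mode can achieve this, since its failure rate is at least inversely proportional to the gate operation time.
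\end{abstract}

\maketitle

\section{Introduction}

Two-qubit gates between trapped ions have recently reached fidelities above $99.99\%$ \cite{hughes}, and new ways to remove motional heating by sympathetic cooling continue to be developed \cite{ranawat,smith}. Gates and cooling are nevertheless normally applied in turns. A gate writes information about the qubits into the motion, and cooling carries whatever it finds in the motion into the environment. Can both act on the same modes at the same time without any cost in precision?

Beige \cite{beige} proposed to leave the cooling lasers on and to use the resulting quantum Zeno effect \cite{letter} for single-step gates. The success rate of that scheme approaches one only for slow gates. With $g_2$ denoting the ion-phonon coupling, its CNOT gate has a worst-case success rate of $73\%$ at the operation time $T\approx31/g_2$, with a conditional fidelity of $98.4\%$. Reaching $90\%$ takes $T\approx90/g_2$.

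In this paper we remove this trade-off. We use two vibrational modes and let the cooling lasers couple to one superposition of them. The gate displaces only the orthogonal superposition. The two superpositions are coupled, so that both are cooled, and a second force cancels exactly that part of the coupling which depends on the qubits. The time evolution then factorises into an ideal gate and the cooling that would have taken place without it. For the cooling parameters of Ref.~\cite{beige} and ion-phonon couplings no larger than $g_2$, we obtain a CNOT gate with success rate and fidelity one at $T=3.63/g_2$. The same method gives arbitrary Ising gates on many qubits within one step.

The price is a second mode and a second force component on each ion. Moreover, the mode frequencies have to be known, as in other geometric phase gates, whereas the scheme of Ref.~\cite{beige} tolerates large detunings.

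Several other ways to combine gates with cooling have been studied. One can cool only those modes which do not carry the gate \cite{kielpinski}, or keep the cooling rate small compared with the gate detuning \cite{transport}. Bermudez, Schaetz and Plenio \cite{bermudez} mediate the interaction through a sympathetically cooled mode and lower the error by slowing the gate down. Later Zeno gates also need the limit of strong measurements to become deterministic \cite{lewalle}. Polychromatic pulses \cite{mintert} and squeezed reservoirs \cite{royer} reduce the error caused by a damped bus mode but leave a finite remainder. M\"uller, Luoma and Strunz \cite{mueller} showed for a directly damped mode that the dephasing vanishes only together with the gate phase, and that the gate loses its independence of the initial motional state. Both restrictions are lifted here. To our knowledge, no earlier scheme gives an exact entangling gate in finite time while all of its bus modes are cooled.

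The tools we use are known. Gates based on state-dependent displacements go back to Refs.~\cite{sm,milburn,boulder}, and forces have been derived from prescribed trajectories in Ref.~\cite{palmero}. Dark superpositions of modes are used in optomechanics \cite{wang}. Steering a linear system while one output stays zero is a standard problem of control theory \cite{wonham}, and our qubits form a time-dependent version of a noiseless subsystem \cite{klv}.

There are five sections. Section II derives a limit for gates with one cooled mode. Section III introduces the two-mode scheme, together with concrete gates, their minimum duration, the cooling rate and an extension to long chains. Section IV treats heating and parameter errors, and Section V summarises the results. We set $\hbar=1$.

\section{Quantum computing with one cooled mode}

We first recall the setup of Ref.~\cite{beige}. Each ion has qubit states $\ket0$ and $\ket1$, a metastable state $\ket2$ and a state $\ket3$ with decay rate $\Gamma_3$. Two constant lasers couple the 1-2 and the 1-3 transition to a mode $b$, and the second of them provides the cooling. As long as no photon is emitted, the unnormalised state $\ket{\psi^0}$ evolves with the conditional Hamiltonian \cite{jump}
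\begin{align}\label{old}
H_{\rm cond}={}&\sum_{i=1}^2\big[\big(g_2\ket2_i\bra1+g_3\ket3_i\bra1\big)b+{\rm h.c.}\big]\nonumber\\
&+\sum_{i=1}^2\big[H_i(t)-\tfrac{\ii}{2}\Gamma_3\ket3_i\bra3\big].
\end{align}
Here $H_i(t)$ describes the gate pulses. We allow any Hermitian operator on the levels 0, 1 and 2 of ion $i$ with $\|H_i(t)\|\le\Omega_{\max}$. The success rate is $P_0=\|\psi^0(T)\|^2$. The conditional fidelity $F$ is defined such that $\sqrt{P_0F}$ is the modulus of the overlap of $\ket{\psi^0(T)}$ with the target state without phonons.

Suppose the gate should turn a product state into a maximally entangled state, as the CNOT and the phase gate do. We show that, whenever $P_0F\ge1/2$,
\begin{equation}\label{nogo}
1-P_0\ \ge\ \frac{g_3^2\Gamma_3}{2g_2^2\Lambda^2T}\Big(\sqrt{P_0F}-\frac1{\sqrt2}\Big)^2,
\end{equation}
where $\Lambda^2=\Gamma_3^2/4+g_2^2+\Omega_{\max}^2$.

Let $c_{n,kl}$ be the amplitude for $n$ phonons and the ions in $\ket{kl}$. With sums over $k,l\in\{0,1,2\}$, we define
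\begin{gather}
\phi=\sum_{kl}c_{0,kl}\ket{kl},\qquad u_1=\sum_lc_{0,3l}\ket l_2,\nonumber\\
v_1=\sum_lc_{1,1l}\ket l_2,\qquad w_1=c_{1,31},
\end{gather}
and $u_2,v_2,w_2$ by exchanging the ions. If $j$ denotes the partner of ion $i$, Eq.~(\ref{old}) gives
\begin{align}
\ii\dot\phi&=(H_1+H_2)\phi+g_2\sum_i\ket2_iv_i,\nonumber\\
\ii\dot u_i&=\big(H_j-\tfrac\ii2\Gamma_3\big)u_i+g_3v_i+g_2w_i\ket2_j.
\end{align}
The $v_i$ drop out of the equation for $\chi=\phi-(g_2/g_3)\sum_i\ket2_iu_i$, which reads
\begin{align}
\ii\dot\chi={}&(H_1+H_2)\chi\nonumber\\
&+\frac{g_2}{g_3}\sum_i\big[\big(H_i+\tfrac\ii2\Gamma_3\big)\ket2_iu_i-g_2w_i\ket{22}\big].
\end{align}
Let $p_i\ge\|u_i\|^2+|w_i|^2$ be the population of level 3 of ion $i$. The $i$th square bracket has norm at most $\Lambda\sqrt{p_i}$, and $\Gamma_3\int_0^T(p_1+p_2)\,\dd t=1-P_0$. If $U_{\rm loc}$ is the local unitary generated by $H_1+H_2$, the Cauchy-Schwarz inequality yields
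\begin{equation}
\|\chi(T)-U_{\rm loc}\chi(0)\|\le\frac{g_2\Lambda}{g_3}\sqrt{\frac{2T(1-P_0)}{\Gamma_3}}.
\end{equation}
Now $U_{\rm loc}\chi(0)$ is a product state, so its overlap with the target is at most $1/\sqrt2$. The overlap of $\chi(T)$ with the target is $\sqrt{P_0F}$, since the target has no component in level 2. This proves Eq.~(\ref{nogo}). In particular, $P_0=1$ implies $F\le1/2$.

Other couplings or more modes do not help if each mode $b_k$ decays into its own vacuum reservoir at a rate of at least $\kappa$. Consider any coupling $\sum_{ik}(B_{ik}b_k^\dagger+{\rm h.c.})$, where $B_{ik}(t)$ acts on ion $i$ and $\sum_kB_{ik}^\dagger B_{ik}\le g^2$. Apart from local terms, the zero-phonon component is then driven by a vector of norm at most $2g\sqrt p$. Here $p$ is the one-phonon population, which obeys $\kappa\int_0^Tp\,\dd t\le1-P_0$. The same steps give
\begin{equation}\label{nogo2}
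1-P_0\ \ge\ \frac{\kappa}{4g^2T}\Big(\sqrt{P_0F}-\frac1{\sqrt2}\Big)^2.
\end{equation}
To escape these bounds, the cooling must be blind to some superposition of the modes. As we show next, it can still cool that superposition.

\section{Single-step gates with two cooled modes}

Consider $N$ ions and two modes $b_x$ and $b_y$ with frequencies $\nu\pm J$, where $J>0$. An example is given by the two radial centre-of-mass modes of a slightly anisotropic trap. We direct the cooling beam between the principal axes such that it couples equally to both modes, and define
\begin{equation}
c=(b_x+b_y)/\sqrt2,\qquad a=(b_x-b_y)/\sqrt2.
\end{equation}
Thus $c$ describes motion along the beam and $a$ motion across it. We make the same Lamb-Dicke and rotating wave approximations as in Eq.~(\ref{old}). In a frame rotating at $\nu$, the Hamiltonian without gate pulses is
\begin{equation}\label{idle}
H_{\rm idle}=J(a^\dagger c+c^\dagger a)+\sum_ig_3\big(\ket3_i\bra1\,c+{\rm h.c.}\big),
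\end{equation}
and level 3 decays into $\ket1$ at the rate $\Gamma_3$. The sum runs over the illuminated ions. These can be the qubit ions, as in Ref.~\cite{beige}, or separate coolant ions.

The laser with coupling $g_2$ is replaced by state-dependent forces,
\begin{equation}\label{force}
H_{\rm gate}=\sum_iS_i\big(f_ia^\dagger+f_i'c^\dagger+{\rm h.c.}\big)+\sum_i\omega_iS_i.
\end{equation}
Each $S_i$ is a Hermitian operator of norm one on the levels 0, 1 and 2 of ion $i$. For example, a moving light shift gives $S_i=\ket0_i\bra0$, and driving both sidebands of the 0-2 transition gives $S_i=\ket0_i\bra2+{\rm h.c.}$ The constants $\omega_i$ serve to adjust single-qubit phases. We choose any paths $\alpha_i(t)$ with $\alpha_i(0)=\alpha_i(T)=0$ and set
\begin{equation}\label{rule}
f_i=\ii\dot\alpha_i,\qquad f_i'=-J\alpha_i.
\end{equation}
The first force moves the ions across the beam. The second stops this motion from spreading into the cooled direction.

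To solve the time evolution, we introduce
\begin{equation}
A=\sum_i\alpha_iS_i,\qquad D=\exp\big(Aa^\dagger-A^\dagger a\big).
\end{equation}
All $S_i$ commute with each other, so $A$ can be handled like a number. One has $D^\dagger aD=a+A$, $D^\dagger cD=c$ and
\begin{equation}\label{Ddot}
-\ii D^\dagger\dot D=-\ii\big(\dot Aa^\dagger-\dot A^\dagger a\big)+\im(A^\dagger\dot A).
\end{equation}
With the choice (\ref{rule}), the gate Hamiltonian is
\begin{equation}
H_{\rm gate}=\ii\big(\dot Aa^\dagger-\dot A^\dagger a\big)-J\big(Ac^\dagger+A^\dagger c\big)+\sum_i\omega_iS_i,
\end{equation}
and therefore
\begin{equation}\label{DHg}
D^\dagger H_{\rm gate}D=H_{\rm gate}-2\,\im(A^\dagger\dot A).
\end{equation}

Let us first assume that the $S_i$ commute with the cooling term in Eq.~(\ref{idle}) and with the jump operators $\ket1_i\bra3$. This is always true for separate coolant ions. For directly cooled qubit ions it is true if $S_i$ involves only the levels 0 and 2, as in the two examples above. Then $D$ leaves the cooling term and the jump operators unchanged, and
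\begin{equation}\label{DHi}
D^\dagger H_{\rm idle}D=H_{\rm idle}+J\big(Ac^\dagger+A^\dagger c\big).
\end{equation}
Adding Eqs.~(\ref{Ddot}), (\ref{DHg}) and (\ref{DHi}), we find that the Hamiltonian in the displaced frame equals
\begin{equation}\label{frame}
\tilde H=H_{\rm idle}-\im(A^\dagger\dot A)+\sum_i\omega_iS_i.
\end{equation}
The last two terms are functions of the $S_i$ alone. They commute with $H_{\rm idle}$ and with all jump operators, and generate a unitary $U(t)$ on the internal states. Let ${\cal E}_t$ be the solution of the master equation without gate pulses. For every initial state we obtain
\begin{equation}\label{main}
\rho(t)=D(t)U(t)\,{\cal E}_t\big(\rho(0)\big)\,U^\dagger(t)D^\dagger(t).
\end{equation}
At the end of the pulse $D(T)=1$, and $U(T)$ equals
\begin{gather}
U_{\rm gate}=\exp\Big(\ii\sum_{ij}\Theta_{ij}S_iS_j-\ii T\sum_i\omega_iS_i\Big),\nonumber\\
\Theta_{ij}=\im\int_0^T\alpha_i^*\dot\alpha_j\,\dd t.\label{gate}
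\end{gather}
An integration by parts shows that $\Theta_{ij}=\Theta_{ji}$.

Equation (\ref{main}) is our main result. It involves no adiabatic elimination and no expansion in $1/T$. With coolant ions, ${\cal E}_T$ does not act on the qubits. They then undergo exactly $U_{\rm gate}$, whatever the initial motion and however many photons the coolant scatters.

If the motion starts in its ground state and level 3 is empty, as assumed in Ref.~\cite{beige}, the commutation assumption can be dropped. Indeed, for $g_3=\Gamma_3=0$ Eq.~(\ref{main}) holds for all $S_i$ and gives
\begin{equation}\label{dark}
\ket{\varphi(t)}=D(t)U(t)\ket\psi\ket{0_a,0_c}.
\end{equation}
This state has no phonons in $c$ and no population in level 3. The cooling term and the decay term both annihilate it. It is therefore the solution for all $g_3$ and $\Gamma_3$, and
\begin{equation}\label{one}
P_0=1,\qquad F=1
\end{equation}
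for every qubit state $\ket\psi$, even if the qubit ions are cooled directly.

\subsection{CNOT, phase gate and SWAP operation}

For two qubits we use a circle that is traversed $\ell$ times,
\begin{equation}\label{loop}
\alpha_1=\alpha_2=\frac{1-\ee^{2\pi\ii\ell t/T}}{2\sqrt\ell}.
\end{equation}
This gives $\Theta_{ij}=\pi/2$ for all $i,j$, together with $|f_i|=\pi\sqrt\ell/T$ and $|f_i'|\le J/\sqrt\ell$. For any integer $\ell>J^2/g^2$, the total coupling obeys $|f_i|^2+|f_i'|^2\le g^2$ at all times if
\begin{equation}\label{time}
T=\frac{\pi\ell}{\sqrt{\ell g^2-J^2}}.
\end{equation}

If the $S_i$ are projectors and $\omega_i=\pi/2T$, then $U_{\rm gate}=1-2S_1S_2$. The choice $S_1=\ket1\bra1$ and $S_2=\ket-\bra-$, with $\ket-=(\ket0-\ket1)/\sqrt2$, is the CNOT gate. Projectors onto $\ket0$ or $\ket1$ give the phase gates. Alternatively, $S_i=\ket0_i\bra2+{\rm h.c.}$ and $\omega_i=0$ give $\exp[\ii\pi(S_1+S_2)^2/2]$. On the qubits this is the maximally entangling gate ${\rm diag}(1,\ii,\ii,1)$, and it needs only sideband lasers on the metastable transition. The SWAP operation follows from three CNOT gates.

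For a comparison we take $g=g_2$, $J=g_2/2$ and $\ell=1$. Then $T=3.63/g_2$. The CNOT gate is more than eight times faster than the one with $73\%$ success rate in Ref.~\cite{beige}, and it never fails. It is only $15\%$ slower than the same gate with a single uncooled mode, for which $J=0$.

\subsection{Many-qubit gates}

Equation (\ref{main}) holds for any $N$, so the multi-tone synthesis of Ising gates \cite{grzesiak} carries over to cooled modes. Let $\Theta$ be any real symmetric matrix, with eigenvalues $\theta_m$, real orthonormal eigenvectors $e_m$ and signs $\sigma_m={\rm sgn}\,\theta_m$. Choose
\begin{equation}
\alpha_i=\sum_{m=1}^Ne_{m,i}\sqrt{\frac{|\theta_m|}{2\pi m}}\,\big(1-\ee^{2\pi\ii\sigma_mmt/T}\big).
\end{equation}
Different harmonics are orthogonal on $[0,T]$, and Eq.~(\ref{gate}) gives $\sum_m\theta_me_{m,i}e_{m,j}=\Theta_{ij}$. With $S_i=\ket0_i\bra0$, any network of controlled-phase gates can hence be applied within one step and with $P_0=F=1$. This realises the single-step many-qubit gates that were left as a future prospect in Ref.~\cite{beige}.

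\subsection{Shortest gate operation time}

How fast can a gate of the form (\ref{rule}) be at a given mean power? Suppose that
\begin{equation}
E[\alpha_i]\equiv\int_0^T\big(|\dot\alpha_i|^2+J^2|\alpha_i|^2\big)\dd t\le g^2T,
\end{equation}
and let $\delta^2=J^2+\pi^2/T^2$. For a path $\alpha$ that vanishes at $0$ and $T$, Wirtinger's inequality applied to $\ee^{\mp\ii\delta t}\alpha$ states that
\begin{equation}
\int_0^T|\dot\alpha\mp\ii\delta\alpha|^2\dd t\ge\frac{\pi^2}{T^2}\int_0^T|\alpha|^2\dd t.
\end{equation}
Expanding the left-hand side gives $2\delta\,|\Theta[\alpha]|\le E[\alpha]$, where $\Theta[\alpha]=\im\int\alpha^*\dot\alpha\,\dd t$. Since $4\Theta_{12}=\Theta[\alpha_1+\alpha_2]-\Theta[\alpha_1-\alpha_2]$, it follows that
\begin{equation}
|\Theta_{12}|\le\frac{E[\alpha_1]+E[\alpha_2]}{4\delta}\le\frac{g^2T}{2\delta}.
\end{equation}
Equality is reached for $\alpha_1=\alpha_2\propto\ee^{\ii\delta t}\sin(\pi t/T)$. The gates above need $|\Theta_{12}|=\pi/2$, so their minimum duration is exactly
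\begin{equation}\label{tmin}
T_{\min}=\frac{\pi}{g^2}\Bigg[\frac{J^2+\sqrt{J^4+4g^4}}{2}\Bigg]^{1/2}.
\end{equation}
For $J=g/2$ this is $3.34/g$, and for $J\gg g$ it approaches $\pi J/g^2$.

\subsection{Cooling during the gate}

According to Eq.~(\ref{main}), the motion relative to the moving centre $A(t)$ is cooled exactly as it is without the gate. It remains to show that $H_{\rm idle}$ cools both modes. As in Ref.~\cite{beige}, this requires at least one illuminated ion on the 1-3 transition.

The no-photon evolution conserves the number of phonons plus the number of ions in level 3. Each emission lowers this number by one. Consider one of the finite-dimensional sectors in which it is fixed, and an eigenvector $\psi$ of the conditional Hamiltonian with a real eigenvalue $\lambda$. Such a vector has no population in level 3. The level-3 components of the eigenvalue equation then give $c\psi=0$, so that $J(a^\dagger c+c^\dagger a)\psi=\lambda\psi$. Applying $c$ yields $Ja\psi=0$. Hence only the motional ground state is stable, and every phonon in either mode is removed.

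The slow case is a phonon that starts in $a$. Let $n_1$ illuminated ions be in $\ket1$ and put $G^2=n_1g_3^2$. We write $x$, $-\ii y$ and $-z$ for the amplitudes of the excitation in $a$, in $c$ and in the symmetric level-3 state. Then
\begin{equation}
\dot x=-Jy,\quad\dot y=Jx-Gz,\quad\dot z=Gy-\tfrac12\Gamma_3z,
\end{equation}
with $x(0)=1$ and $y(0)=z(0)=0$. Let square brackets denote integrals over all $t\ge0$. Integrating the derivatives of $x^2$, $y^2$, $z^2$, $xz$, $yz$ and $xy$, in this order, gives
\begin{gather}
[xy]=\frac1{2J},\qquad[yz]=\frac1{2G},\qquad[z^2]=\frac1{\Gamma_3},\nonumber\\
[xz]=\frac{G^2-J^2}{GJ\Gamma_3},\qquad[y^2]=\frac{\Gamma_3}{4G^2}+\frac{J^2}{G^2\Gamma_3},\nonumber\\
[x^2]=[y^2]+\frac GJ[xz].
\end{gather}
The mean time until the phonon is removed is $\tau=[x^2+y^2+z^2]$, that is,
\begin{equation}\label{tau}
\tau=\frac{\Gamma_3}{2G^2}+\frac{2J^2}{G^2\Gamma_3}+\frac{G^2}{J^2\Gamma_3}.
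\end{equation}
Reference \cite{beige} uses $g_3=\sqrt2\,g_2$ and $\Gamma_3=2\sqrt{37}\,g_2$. With $J=g_2/2$ and $n_1=1$ we find $\tau=3.72/g_2$. For one mode coupled directly to the same laser, the same calculation gives $\Gamma_3/4G^2+2/\Gamma_3=1.69/g_2$. Sharing the laser between two modes thus costs about a factor of two. The gate of Section III\,A lasts about one cooling time and is far from the regime of weak cooling.

\subsection{Long ion chains}

The factorisation does not rely on the rotating wave approximation or on isolating two modes. Consider a linear harmonic crystal of $L\ge3$ ions, with a coolant ion $0$ and two qubit ions $1$ and $2$ at arbitrary positions. In mass-weighted radial coordinates $\hat q=(\hat x,\hat y)$ we have
\begin{equation}
H=\tfrac12\big(\hat p^2+\hat q\cdot K\hat q\big)-\sum_{i=1,2}S_i\,{\cal F}_i(t)\cdot\hat q.
\end{equation}
Here $K=K^x\oplus K^y$, and ${\cal F}_i$ acts on ion $i$ only. The Coulomb interaction gives $K^x_{jl}=K^y_{jl}=C_{jl}>0$ for all $j\ne l$. We add any cooling Hamiltonian and jump operators that involve only the internal states of the coolant and the coordinate $\hat x_0+\hat y_0$ along the beam. The dependence on this coordinate may be nonlinear.

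Let $d^x(\mu)$ and $M^x(\mu)$ be the determinant and the adjugate of $K^x+\mu$, and likewise for $y$. We substitute $\mu=\dd^2/\dd t^2$ in these polynomials. For smooth real functions $s_i$ with support inside $(0,T)$, define the trajectories $q^{(i)}=(x^{(i)},y^{(i)})$ by
\begin{equation}
x^{(i)}_j=M^x_{ji}M^y_{0i}\,s_i,\qquad y^{(i)}_j=-M^y_{ji}M^x_{0i}\,s_i.
\end{equation}
They solve $\ddot q^{(i)}+Kq^{(i)}={\cal F}_i$ with forces on ion $i$ alone, whose components are $d^xM^y_{0i}s_i$ and $-d^yM^x_{0i}s_i$. They also obey $x^{(i)}_0+y^{(i)}_0=0$ at all times.

Put $q=\sum_iS_iq^{(i)}$ and ${\cal F}=\sum_iS_i{\cal F}_i$. The displacement $D=\exp[\ii(\dot q\cdot\hat q-q\cdot\hat p)]$ commutes with $\hat x_0+\hat y_0$, and hence with the cooling. Moreover,
\begin{equation}
D^\dagger HD-\ii D^\dagger\dot D=\tfrac12\big(\hat p^2+\hat q\cdot K\hat q\big)-\tfrac12{\cal F}\cdot q.
\end{equation}
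Equation (\ref{main}) therefore holds again, now with $\Theta_{ij}=\frac12\int{\cal F}_i\cdot q^{(j)}\dd t$. Integration by parts gives $\Theta_{12}=\Theta_{21}=\frac12\int s_1Rs_2\,\dd t$, where
\begin{equation}
R=d^xM^y_{01}M^x_{12}M^y_{02}+d^yM^x_{01}M^y_{12}M^x_{02}.
\end{equation}
The leading term of an off-diagonal element $M_{jl}$ is $-C_{jl}\mu^{L-2}$. Thus $R$ has the nonzero leading coefficient $-2C_{01}C_{12}C_{02}$. A nonzero $s_2$ that vanishes near $t=0$ cannot solve the differential equation $Rs_2=0$. Choosing $s_1=\beta Rs_2$ gives $\Theta_{12}=\frac\beta2\int(Rs_2)^2\dd t$, which takes any prescribed value for a suitable real $\beta$.

Exact gates under continuous cooling therefore exist for every pair of qubits in the chain, with all radial modes taken into account. This is an existence result, and we do not claim that these particular forces are small. The recoil from photons emitted sideways is not included. It is of higher order in the Lamb-Dicke parameter and is also neglected in Eqs.~(\ref{old}) and (\ref{idle}).

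\section{Robustness against heating and parameter errors}

We now return to the two-mode scheme. Its gate (\ref{gate}) contains no cooling parameter. The coupling $g_3$, the decay rate $\Gamma_3$ and the detuning of the cooling laser may differ between the ions and fluctuate in time without any effect on Eqs.~(\ref{main}) and (\ref{one}). Other imperfections do matter, and we bound them below.

\subsection{Effect of heating}

We describe heating at the rate $\gamma$ by the Hamiltonian $\xi_aa^\dagger+\xi_cc^\dagger+{\rm h.c.}$ The $\xi$ are independent complex Gaussian white noises with $\langle\xi(t)\xi^*(t')\rangle=\gamma\delta(t-t')$ and $\langle\xi\xi\rangle=0$. In the displaced frame, this Hamiltonian acquires the additional term $\xi_aA^\dagger+\xi_a^*A$, which is again a function of the $S_i$. For each realisation of the noise, Eq.~(\ref{main}) remains valid with the heating included in ${\cal E}_t$ and a random phase included in $U$.

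For coolant ions we can trace out the motion and average over this phase. Let $s$ label the joint eigenstates of the $S_i$ and let $A_s$ be the eigenvalues of $A$. Each element $\rho_{ss'}$ of the ideal output state is multiplied by
\begin{equation}\label{heat}
\exp\Big(-\gamma\int_0^T|A_s-A_{s'}|^2\dd t\Big).
\end{equation}
For the pulse (\ref{loop}) with projectors $S_i$, the exponent is at most $2\gamma T/\ell$ in modulus. Equation (\ref{heat}) is exactly the error of a gate without cooling. Damping the bus mode directly at a rate $\kappa$ would instead replace $\gamma$ by $\gamma+\kappa/2$ \cite{mueller}. Our cooling does not undo the dephasing caused by heating during a pulse. It removes the phonons without adding any dephasing of its own, and the computation need not be restarted.

If the qubit ions are cooled directly, a heating event leads to fluorescence whenever one of them is in $\ket1$. It can then be detected as in Ref.~\cite{beige}.

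\subsection{Detunings and errors of the forces}

A common relative error $\epsilon$ of all forces rescales the $\alpha_i$. It leaves $P_0=1$ and multiplies $\Theta_{ij}$ by $(1+\epsilon)^2$.

For a general Hermitian error term $V(t)$ we adapt the argument of Mandelstam and Tamm \cite{mt}. Let $\sigma_V$ be the standard deviation of $V$ in the ideal state (\ref{dark}), and put $m=\langle\varphi|\psi^0\rangle$. The decay term annihilates $\ket\varphi$, so $\dot m=-\ii\bra\varphi V\ket{\psi^0}$. The component of $\ket{\psi^0}$ along $\ket\varphi$ changes only the phase of $m$. The orthogonal component has norm at most $\sqrt{1-|m|^2}$. Hence $\arccos|m|$ grows at most at the rate $\sigma_V$, and
\begin{equation}\label{mt}
1-P_0F\le\Big(\int_0^T\sigma_V\,\dd t\Big)^2.
\end{equation}
Failure rate and infidelity are both at most quadratic in every such error.

As an example, take the phase gate with $S_i=\ket0_i\bra0$ and $\ell=1$. Then $|\alpha_i|=\sin(\pi t/T)$, whose integral is $2T/\pi$. A cooling beam that is misaligned by an angle $\epsilon$ couples to $c\cos\epsilon+a\sin\epsilon$. This affects only $\ket{01}$ and $\ket{10}$ and gives $\sigma_V\le g_3|\epsilon\alpha_i|$. An error $\Delta$ of $J$ gives $\sigma_V\le2|\Delta\alpha_i|$. A common shift $\Delta$ of both mode frequencies gives $\sigma_V^2=\Delta^2(\langle|A|^2\rangle+{\rm Var}\,|A|^2)\le8|\Delta\alpha_i|^2$. In these three cases $1-P_0F$ is at most
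\begin{equation}
4\Big(\frac{\epsilon g_3T}{\pi}\Big)^2,\qquad16\Big(\frac{\Delta T}{\pi}\Big)^2,\qquad32\Big(\frac{\Delta T}{\pi}\Big)^2,
\end{equation}
respectively. For the parameters used above, the first bound is below $11\epsilon^2$. A misalignment of $10$\,mrad therefore costs at most $1.1\times10^{-3}$.

\section{Conclusions}

We have shown that continuous cooling of the bus modes is compatible with exact entangling gates. In the scheme of Ref.~\cite{beige} with one cooled mode, Eq.~(\ref{nogo}) forces a failure rate of at least order $1/T$ for all pulses of bounded strength. With two modes and the forces (\ref{rule}), the failure rate and the infidelity are zero at finite $T$. This holds for the CNOT gate, for phase gates and for arbitrary Ising gates on many qubits. The shortest two-qubit gate of this type takes the time (\ref{tmin}).

The cooling proceeds during the gate exactly as it does between gates. With a coolant ion, the qubits are unaffected by the initial motion and by the photons that cool it. A computation then needs neither pauses for cooling nor repetitions after a photon emission.

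These statements are exact within the models specified above. The remaining errors are those familiar from uncooled geometric phase gates, together with a misalignment of the cooling beam and the sideways recoil of scattered photons. Finding forces of low power for long chains is a natural next step.

\end{document}
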